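\documentclass[12pt]{elsarticle}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\cut}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{Settling the complexity of coloring in the SET-LOCAL model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the SET-LOCAL model of distributed computing, the vertices of a properly $m$-colored graph of maximum degree $\Delta$ broadcast to their neighbors in rounds, and each vertex receives the set of messages sent to it, without multiplicities. Hefetz, Kuhn, Maus and Steger proved in 2016 that finding a $(\Delta+1)$-coloring takes $\Omega(\Delta^{1/3})$ rounds in this model, while the fastest known algorithm takes $O(\Delta+\log^* m)$ rounds. We close this gap by showing that $\Delta/4$ rounds are necessary for $m\geq 2\Delta$, even on trees. We determine the complexity up to a constant factor for all sizes of the input and output palettes. We also show that if vertices can count equal messages up to $b\leq\sqrt{\Delta}/\log\Delta$, then $(\Delta+1)$-coloring takes $\Theta(\Delta/b+\log^* m)$ rounds.
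\end{abstract}

\begin{keyword}
distributed graph coloring \sep color reduction \sep SET-LOCAL model \sep lower bounds
\end{keyword}

\end{frontmatter}

\section{Introduction}

The theory of distributed coloring goes back to Linial \cite{Linial}. In his LOCAL model, the vertices of an $n$-vertex graph of maximum degree $\Delta$ are processors with distinct identifiers, and they exchange messages along the edges in synchronous rounds. Linial showed that an $O(\Delta^2)$-coloring can be found in $O(\log^* n)$ rounds, and that this dependence on $n$ is optimal. How much longer it takes to reach $\Delta+1$ colors is one of the central questions of the area (see \cite{BE}).

Linial's algorithm uses little of the power of his model. It can start from any proper coloring in place of the identifiers. Moreover, a vertex only needs to know which colors appear on its neighbors, and not how often they appear. Hefetz, Kuhn, Maus and Steger \cite{HKMS} introduced the SET-LOCAL model to capture all algorithms with these two features; it corresponds to the weakest class in the hierarchy of Hella et al.\ \cite{Hella}. We define it together with a stronger variant, in which equal messages are counted up to a threshold, as in the model of Emek and Wattenhofer \cite{EW}.

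\begin{definition}
An input is a finite graph of maximum degree at most $\Delta$ with a proper coloring by labels from $[m]=\{1,\dots,m\}$. Initially, a vertex knows only its label and the parameters of the problem. In each round of a $b$-counting algorithm, every vertex sends one message, of any length, to all its neighbors. It then receives the multiset of messages sent by its neighbors, with every multiplicity larger than $b$ replaced by $b$. We denote by $T_b(m,c,\Delta)$ the least number of rounds in which a deterministic $b$-counting algorithm properly colors every input with colors from $[c]$. The SET-LOCAL model is the case $b=1$.
\end{definition}

The color reductions of Szegedy and Vishwanathan \cite{SV} and of Kuhn and Wattenhofer \cite{KW} work in the SET-LOCAL model, and reach $\Delta+1$ colors in $O(\Delta\log\Delta+\log^* m)$ rounds. Barenboim, Elkin and Goldenberg \cite{BEG} improved this to
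\[
T_1(m,\Delta+1,\Delta)=O(\Delta+\log^* m).
\]
Maus \cite{Maus} extended their algorithm to a trade-off, which gives $O(s\Delta)$ colors in $O(\Delta/s+\log^* m)$ rounds. In the other direction, it is proved in \cite{HKMS} that for $0\leq\eta<1$, $c=O(\Delta^{1+\eta})$ and $m$ large enough,
\[
T_1(m,c,\Delta)=\Omega\big(\Delta^{(1-\eta)/3}\big).
\]
To our knowledge, this lower bound has not been improved. Sharper results are known for algorithms with a single round \cite{KW,HKMS,Maus}.

In the LOCAL model, on the other hand, a linear number of rounds is not needed. Barenboim \cite{Barenboim} gave the first algorithm whose running time is sublinear in $\Delta$. Fraigniaud, Heinrich and Kosowski \cite{FHK} brought the dependence on $\Delta$ down to $\sqrt{\Delta}$ up to logarithmic factors, and Maus and Tonoyan \cite{MT} obtained $O(\sqrt{\Delta\log\Delta}+\log^* n)$ rounds. Fu, Yin and Zheng \cite{FYZ} achieved sublinear time with a locally iterative algorithm. All of these algorithms count neighbors. The results of \cite{HKMS} and \cite{BEG} thus leave the following question.

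\begin{problem}\label{prob:main}
What is the complexity of $(\Delta+1)$-coloring in the SET-LOCAL model? In particular, do $o(\Delta)+O(\log^* m)$ rounds suffice?
\end{problem}

We show that the complexity is $\Theta(\Delta+\log^* m)$ for every $m\geq2\Delta$, so the second question has a negative answer. This is a special case of the next theorem, which covers all sizes of the two palettes. Throughout, implied constants are absolute.

\begin{theorem}\label{thm:main}
For all integers $\Delta\geq2$ and $\Delta+1\leq c<m$,
\[
T_1(m,c,\Delta)=\Theta\left(\left\lceil\frac{\Delta\cdot\min\{m-c,\Delta\}}{c}\right\rceil+\log^* m-\log^* c\right).
\]
The lower bound holds even if the input is promised to be a tree.
\end{theorem}

In particular, the exponent $(1-\eta)/3$ of \cite{HKMS} becomes $1-\eta$, and the trade-off of \cite{Maus} has the best possible dependence on $\Delta$ in this model. Our second theorem measures how much counting a faster algorithm must do.

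\begin{theorem}\label{thm:count}
For all integers $\Delta\geq2$, $m\geq2\Delta$ and $b\geq1$, we have $T_b(m,\Delta+1,\Delta)\geq\Delta/(4b)$, even on trees. Moreover, if $b\leq\sqrt{\Delta}/\log\Delta$, then
\[
T_b(m,\Delta+1,\Delta)=\Theta\left(\frac{\Delta}{b}+\log^* m\right).
\]
\end{theorem}

The new part of both theorems is the lower bound in terms of $\Delta$. As in \cite{HKMS}, we follow a clique of local views from one round to the next, and use the fact that each output color orients this clique with at most one source. We define the orientation by a game played across an edge. This is a finite version of the games of Marks \cite{Marks}, which were brought to distributed computing by Brandt et al.\ \cite{Brandt}. The game allows one extra neighbor to exclude a color for all the remaining rounds. Our main step is to introduce such neighbors during the execution, as unnoticed copies of existing ones, and to average their number over the whole clique and over all rounds together. The upper bounds combine known algorithmic ideas. We prove them in full, since we need to check how far the vertices have to count.

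We first recall two classical tools. Section 2 collects elementary properties of views. Section 3 gives the algorithms and deduces both theorems from a single inequality, Lemma \ref{lem:key}. That inequality is established in Section 4.

\subsection{Classical tools}

Logarithms are in base 2, and $\log^* x$ is the number of times the logarithm must be applied to $x$ to obtain a value at most 1.

\begin{theorem}[Bertrand's postulate]
For every real $x\geq1$, there is a prime in the interval $(x,2x]$.
\end{theorem}

\begin{theorem}[see Linial \cite{Linial}]\label{thm:shift}
Suppose that $g$ assigns one of $c$ colors to each increasing $j$-tuple of elements of $[m]$, and that $g(a_1,\dots,a_j)\neq g(a_2,\dots,a_{j+1})$ whenever $a_1<\dots<a_{j+1}$. Then $\log^* m\leq\log^* c+j-1$.
\end{theorem}

For $j=1$ the hypothesis gives $m\leq c$. For $j>1$, the sets $\{g(a_1,\dots,a_{j-1},a):a>a_{j-1}\}$ form a coloring of the same kind of the $(j-1)$-tuples with $2^c$ colors, so the theorem follows by induction.

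\section{Properties of views}

Fix $m$, $\Delta\geq2$ and $b$. By a \emph{tree} we always mean an input whose graph is a tree. For a finite multiset $N$, let $\cut{N}$ be the multiset obtained by replacing every multiplicity larger than $b$ by $b$. For every function $\psi$, applied to multisets element by element,
\begin{equation}\label{eq:cut}
\cut{N}=\cut{N'}\quad\text{implies}\quad\cut{\psi(N)}=\cut{\psi(N')}.
\end{equation}
This holds because $\min\{b,\sum_t\mu_t\}=\min\{b,\sum_t\min\{b,\mu_t\}\}$ for nonnegative integers $\mu_t$.

The \emph{$0$-view} of a vertex is its label. The \emph{$(i+1)$-view} of a vertex is the pair $(x,\cut{N})$, where $x$ is its $i$-view and $N$ is the multiset of the $i$-views of its neighbors. When no vertex is specified, an \emph{$i$-view} is the $i$-view of some vertex in some tree. For $j\leq i$, an $i$-view $x$ determines the $j$-view of the same vertex, which we denote by $x|_j$. We use the same notation for multisets of views.

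Two $i$-views are \emph{adjacent} if they occur at the two ends of an edge of some tree. For example, two $0$-views are adjacent exactly when they are distinct. For adjacent $i$-views $x$ and $y$, let $E(x,y)$ be the set of all $(i+1)$-views of the form $(x,M)$ with $y\in M$. These are the possible continuations of $x$ when some neighbor has view $y$.

Finally, a multiset $N$ of $i$-views \emph{fits} an $i$-view $x$ if $|N|\leq\Delta$, every member of $N$ is adjacent to $x$, and, in case $i\geq1$,
\[
x=\big(x|_{i-1},\cut{N|_{i-1}}\big).
\]

\begin{lemma}\label{lem:views}
Views have the following properties.
\begin{itemize}
\item[(a)] If $x$ and $y$ are adjacent $i$-views, then every member of $E(x,y)$ is adjacent to every member of $E(y,x)$.
\item[(b)] If $N$ fits the $i$-view $x$, then $(x,\cut{N})$ is an $(i+1)$-view. It belongs to $E(x,y)$ for every $y\in N$.
\item[(c)] If a $b$-counting algorithm properly colors every tree with colors from $[c]$ in $r$ rounds, then there is a function $f$ from the $r$-views to $[c]$ which takes distinct values on adjacent views.
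\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x'\in E(x,y)$ occur at a vertex $u$ of a tree $T$. Then $u$ has a neighbor $v$ with $i$-view $y$. Similarly, let $y'\in E(y,x)$ occur at a vertex $v'$ of a tree $T'$, and let $u'$ be a neighbor of $v'$ with $i$-view $x$. Take disjoint copies of the component of $u$ in $T-uv$ and of the component of $v'$ in $T'-u'v'$, and add the edge $uv'$. No degree changes, and the labels remain proper since $v$ and $v'$ have the same label.

We show by induction on $j\leq i+1$ that every vertex keeps its original $j$-view. This is clear for $j=0$. Suppose it holds for some $j\leq i$. The vertices $v$ and $v'$ have the same $j$-view, and so do $u$ and $u'$. Hence every vertex sees the same multiset of $j$-views as before, and keeps its $(j+1)$-view. In particular, $x'$ and $y'$ occur at the ends of $uv'$.

\medskip

(b) Write $N=\{y_1,\dots,y_d\}$. For each $t$, take a tree $T_t$ with an edge $u_tv_t$ whose ends have $i$-views $x$ and $y_t$, respectively. Keep the component of $v_t$ in $T_t-u_tv_t$. Join the vertices $v_1,\dots,v_d$ of these disjoint components to a new vertex $u$ with label $x|_0$. As $d\leq\Delta$, the result is a tree in our sense.

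We first note that
\begin{equation}\label{eq:history}
x|_{j+1}=\big(x|_j,\cut{N|_j}\big)\qquad\text{for all } 0\leq j<i.
\end{equation}
Indeed, suppose that $i\geq1$, and let $N'$ be the multiset of $i$-views of the neighbors of some vertex with view $x$. Then \eqref{eq:history} holds with $N'$ in place of $N$. Since $N$ fits $x$, we have $\cut{N|_{i-1}}=\cut{N'|_{i-1}}$, and \eqref{eq:cut} gives $\cut{N|_j}=\cut{N'|_j}$ for all $j<i$.

By \eqref{eq:history} and induction on $j\leq i$, the vertex $u$ has $j$-view $x|_j$ and every other vertex keeps its original $j$-view. Therefore the $(i+1)$-view of $u$ is $(x,\cut{N})$. The last assertion is immediate from the definition of $E(x,y)$.

\medskip

(c) Suppose that the state of a vertex after $i$ rounds is a function of its $i$-view, as is the case for $i=0$. Then so is its next message. By \eqref{eq:cut}, what a vertex receives in round $i+1$ is determined by its $(i+1)$-view, and hence so is its next state. We let $f(x)$ be the output of a vertex with $r$-view $x$.
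\end{proof}

The next lemma is Linial's lower bound in our notation.

\begin{lemma}\label{lem:logstar}
If a $b$-counting algorithm properly colors every tree with colors from $[c]$ in $r$ rounds, then $2r\geq\log^* m-\log^* c$.
\end{lemma}

\begin{proof}
For $a_1<\dots<a_{2r+1}$, let $g(a_1,\dots,a_{2r+1})$ be the output of the middle vertex of the path with these labels. The $r$-view of a vertex in a tree depends only on the ball of radius $r$ around it. So on the path with labels $a_1<\dots<a_{2r+2}$, the two middle vertices output $g(a_1,\dots,a_{2r+1})$ and $g(a_2,\dots,a_{2r+2})$. These colors are distinct, and Theorem \ref{thm:shift} applies with $j=2r+1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:count}}

We start with the algorithms. The first one is a simple form of the one-round reduction in \cite{Maus}.

\begin{lemma}\label{lem:blocks}
If $\Delta+1\leq c<m$ and $j=\lfloor c/(\Delta+1)\rfloor$, then $T_1(m,c,\Delta)\leq\lceil(m-c)/j\rceil$.
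\end{lemma}

\begin{proof}
Fix $j$ disjoint blocks of $\Delta+1$ colors in $[c]$. In each round, take $j$ of the remaining colors outside $[c]$, or all of them if fewer remain, and assign a different block to each. A vertex with one of these colors moves to a color of the assigned block that none of its neighbors currently has. Two adjacent vertices that move together use different blocks, so the coloring stays proper.
\end{proof}

The second one is the method of polynomial trials from \cite{Linial,BEG,Maus}.

\begin{lemma}\label{lem:trials}
Let $d\geq1$ and $1\leq\beta\leq b$ be integers, let $q$ be a prime, and let $1\leq s\leq q$ be an integer. Suppose that the input has maximum degree at most $D$, that $q\beta>2dD$, and that there are at most $q^d$ labels. Then there is a $b$-counting algorithm with $\lceil q/s\rceil$ rounds in which every vertex $v$ chooses one of $sq$ classes, so that fewer than $\beta$ neighbors of $v$ choose the class of $v$ in the same round as $v$ or earlier. For $\beta=1$, the classes form a proper coloring.
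\end{lemma}

\begin{proof}
Assign distinct monic polynomials of degree $d$ over $\FF_q$ to the labels, and let $P_v$ be the polynomial of $v$. For $t\in\{0,\dots,q-1\}$, \emph{trial} $t$ of $v$ is the class $(t\bmod s,\,P_v(t))$, and it is examined in round $\lfloor t/s\rfloor+1$. In each round, an undecided vertex sends its label and a decided vertex sends its class. A neighbor $u$ \emph{objects} to trial $t$ of $v$ if, at the start of the corresponding round, either $u$ is undecided and $P_u(t)=P_v(t)$, or $u$ has already chosen this class. The vertex $v$ chooses the first trial to which fewer than $\beta$ neighbors object. It can test this condition because $\beta\leq b$.

A neighbor $u$ objects to at most $d$ trials while it is undecided, since $P_u-P_v$ is a nonzero polynomial of degree at most $d$. It objects to at most $d$ trials afterwards, since $P_v$ takes each value at most $d$ times. Thus $v$ rejects at most $2dD/\beta<q$ trials, and so it chooses one, say trial $t$.

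A neighbor that chose the same class in an earlier round objected to trial $t$. Suppose that a neighbor $u$ chooses this class in the same round, as its trial $t'$. Then $t'\equiv t\pmod s$ and $\lfloor t'/s\rfloor=\lfloor t/s\rfloor$. Hence $t'=t$ and $P_u(t)=P_v(t)$, so $u$ objected as well. The lemma follows.
\end{proof}

Iterating the case $s=q$ gives Linial's reduction to polynomially many labels.

\begin{lemma}\label{lem:linial}
There is an integer $d_0$ such that, for all $\Delta\geq2$ and $\Delta+1\leq c<m$, a proper coloring with at most $\max\{c,\Delta^{d_0}\}$ colors can be found in $O(1+\log^* m-\log^* c)$ rounds of the SET-LOCAL model.
\end{lemma}

\begin{proof}
Suppose that the current palette has size $a$. Apply Lemma \ref{lem:trials} with $\beta=1$, $d=\lceil\log a\rceil$, a prime $q\in(2d\Delta,4d\Delta]$ and $s=q$. After one round, the palette has size at most $16\Delta^2\lceil\log a\rceil^2$. This is at most $16\lceil\log a\rceil^4$ if $a>2^\Delta$.

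Let $a_0$ be a large absolute constant, and repeat this step as long as the palette has size greater than $\max\{c,2^\Delta,a_0\}$. Any two consecutive steps replace $a$ by a number at most $\log a$. Hence we stop within $2(\log^* m-\log^* c)+2$ rounds. If the palette is then still larger than $\max\{c,a_0\}$, it has size at most $2^\Delta$, and one more step brings it to at most $16\Delta^4\leq\Delta^8$. It suffices to take $d_0\geq8$ with $2^{d_0}\geq a_0$.
\end{proof}

Our last algorithm takes advantage of counting. It combines the shifted polynomials of Barenboim \cite{Barenboim} with a halving of the degree as in \cite{FHK}.

\begin{lemma}\label{lem:fast}
For all $\Delta\geq2$, $m>\Delta+1$ and $b\geq1$,
\[
T_b(m,\Delta+1,\Delta)=O\big(\Delta/b+\sqrt{\Delta}\log\Delta+\log^* m\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linial}, we may assume that there are at most $\Delta^{d_0}$ labels. Let $d=2d_0$ and let $p$ be a prime with $\sqrt{\Delta+1}<p\leq2\sqrt{\Delta+1}$. We identify the $\Delta+1$ output colors with distinct points of $\FF_p^2$. As $p^d\geq\Delta^{d_0}$, we can assign to the labels distinct polynomials over $\FF_p$ of degree at most $d$ with constant term zero. Let $Q_v$ be the polynomial of $v$. The \emph{curves} of $v$ are the $p$ sets
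\[
\{(t,Q_v(t)+a):t\in\FF_p\},\qquad a\in\FF_p.
\]
They partition $\FF_p^2$. A curve of $v$ and a curve of a neighbor of $v$ have at most $d$ points in common.

Vertices will take their final colors one group at a time. A color is \emph{free} for an uncolored vertex if no neighbor has taken it. An uncolored vertex always has more free colors than uncolored neighbors.

There is one phase for each $D=(\Delta+1)/2^i$ with $0\leq i\leq\lfloor\log(\Delta+1)\rfloor$. At the start of the phase, every uncolored vertex has at most $D$ free colors, so the uncolored vertices induce a graph of maximum degree at most $D$. Put
\[
\beta=\min\left\{b,\;1+\left\lfloor\frac{D}{2dp}\right\rfloor\right\},\qquad h=\max\left\{p,\frac{2dD}{\beta}\right\},
\]
and let $q\in(h,2h]$ be a prime. Then $q=O(D/b+\sqrt{\Delta})$. We apply Lemma \ref{lem:trials} with $s=1$ to the uncolored vertices, which divides them into $q$ classes in $q$ rounds. We then treat the classes in turn, using two rounds for each.

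When its class is treated, a vertex $v$ is \emph{active} if it has more than $D/2$ free colors. In that case it selects one of its curves that contains more than $D/(2p)$ free colors. It announces this curve, together with the round in which it chose its class. It then takes a free color on its curve that lies on no curve announced by an active neighbor which chose its class no later than $v$. Such a color exists, since at most $d(\beta-1)\leq D/(2p)$ points are excluded. In the second round, $v$ announces its color. Of two adjacent active vertices, at least one avoids the curve of the other, so the coloring stays proper. These two rounds make no use of multiplicities.

After the phase, every uncolored vertex has at most $D/2$ free colors. After the last phase this bound is less than 1, so every vertex is colored. Each phase takes $3q=O(D/b+\sqrt{\Delta})$ rounds, and summing over the phases gives the result.
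\end{proof}

What remains is to bound the running time from below in terms of $\Delta$. This is done by the following inequality.

\begin{lemma}\label{lem:key}
Let $k$ be an integer with $1\leq k\leq m-c$. If a $b$-counting algorithm properly colors every tree with colors from $[c]$ in $r$ rounds, then
\[
rc\;\geq\;k\big(\Delta+1-b(k-1)\big).
\]
\end{lemma}

For $r=b=1$ and $k=m-c$, this reads $m\geq k(\Delta-k+3)$, which is the one-round threshold found by Maus \cite{Maus}. The proof of Lemma \ref{lem:key} occupies Section 4. Assuming it for the moment, we obtain our two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the lower bound, apply Lemma \ref{lem:key} with $b=1$ and $k=\min\{m-c,\lceil\Delta/2\rceil\}$. We have $k\geq\min\{m-c,\Delta\}/2$ and $\Delta+2-k\geq\Delta/2$. Hence the number $r$ of rounds satisfies
\[
r\geq\left\lceil\frac{\Delta\cdot\min\{m-c,\Delta\}}{4c}\right\rceil.
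\]
Together with Lemma \ref{lem:logstar}, this gives the lower bound on trees.

For the upper bound, suppose first that $m-c\leq\Delta$. Since $\lfloor c/(\Delta+1)\rfloor\geq c/(3\Delta)$, Lemma \ref{lem:blocks} shows that $\lceil3\Delta(m-c)/c\rceil$ rounds suffice.

Now suppose that $m-c>\Delta$. After the algorithm of Lemma \ref{lem:linial}, either we are done or there are at most $\Delta^{d_0}$ labels. Let $q\in(2d_0\Delta,4d_0\Delta]$ be a prime. We use Lemma \ref{lem:trials} with $d=d_0$ and $\beta=1$. If $c\geq q$, the choice $s=\min\{q,\lfloor c/q\rfloor\}$ gives at most $c$ colors in at most $\lceil2q^2/c\rceil$ rounds. If $c<q$, the choice $s=1$ gives $q$ colors in $q$ rounds, and Lemma \ref{lem:blocks} finishes in at most $q$ more; here $2q\leq2q^2/c$. In both cases we have used $O(\lceil\Delta^2/c\rceil)$ further rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
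Let $c=\Delta+1$ and $k=\lceil\Delta/(2b)\rceil$. Then $k\leq\Delta-1\leq m-c$ and $b(k-1)<\Delta/2$. By Lemma \ref{lem:key}, the number $r$ of rounds satisfies
\[
r\geq\frac{k(\Delta/2+1)}{\Delta+1}\geq\frac k2\geq\frac{\Delta}{4b}.
\]
Suppose that $b\leq\sqrt{\Delta}/\log\Delta$, so that $\Delta/b\geq\sqrt{\Delta}\log\Delta$. Then $\log^*(\Delta+1)=O(\Delta/b)$, and Lemma \ref{lem:logstar} combined with the bound above gives $r=\Omega(\Delta/b+\log^* m)$. Lemma \ref{lem:fast} gives the matching upper bound.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}

Consider an algorithm as in the lemma, and let $f$ be the function on $r$-views given by Lemma \ref{lem:views}(c). The $m$ labels are pairwise adjacent $0$-views and $m>c$, so $r\geq1$. Put $L=\Delta-b(k-1)$, and suppose for a contradiction that
\begin{equation}\label{eq:contra}
rc<k(L+1).
\end{equation}
In particular, $L\geq0$. We will construct an $r$-view on which $f$ can take no value.

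Let $\gamma\in[c]$, and let $x$ and $y$ be adjacent $i$-views with $0\leq i\leq r$. We define the relation \emph{$y$ blocks $\gamma$ at $x$} by downward induction on $i$.
\begin{itemize}
\item If $i=r$, it means that $f(x)\neq\gamma$.
\item If $i<r$, it means that for every $x'\in E(x,y)$ there is $y'\in E(y,x)$ that blocks $\gamma$ at $x'$.
\end{itemize}
The second clause makes sense because $x'$ and $y'$ are adjacent, by Lemma \ref{lem:views}(a). Informally, a neighbor with view $y$ can keep a vertex with view $x$ from taking the color $\gamma$, whatever the other neighbors do.

\begin{claim}\label{claim:tournament}
For every $\gamma\in[c]$ and all adjacent $i$-views $x$ and $y$, either $y$ blocks $\gamma$ at $x$, or $x$ blocks $\gamma$ at $y$, or both.
\end{claim}

\begin{proof}
For $i=r$, this holds because $f(x)\neq f(y)$. Let $i<r$, assume the claim for $i+1$, and suppose that both relations fail. Then there is $x'\in E(x,y)$ at which no member of $E(y,x)$ blocks $\gamma$. There is also $y'\in E(y,x)$ at which no member of $E(x,y)$ blocks $\gamma$. The views $x'$ and $y'$ are adjacent, and neither blocks $\gamma$ at the other. This contradicts the induction hypothesis.
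\end{proof}

Call a label $x$ \emph{good} if every color is blocked at $x$ by some other label. By Claim \ref{claim:tournament}, for each color there is at most one label at which it is not blocked. Hence there are at least $m-c\geq k$ good labels.

\medskip

The construction has stages $i=0,\dots,r-1$. At stage $i$ we choose pairwise adjacent $i$-views $x^1_i,\dots,x^k_i$. We say that the index $j\in[k]$ is \emph{exposed} to the color $\gamma$ at stage $i$ if none of the views $x^l_i$ with $l\neq j$ blocks $\gamma$ at $x^j_i$. By Claim \ref{claim:tournament}, at most one index is exposed to a given color at a given stage. Let $X^j_i$ be the set of colors to which $j$ is exposed at one or more of the stages $0,\dots,i$. Then
\begin{equation}\label{eq:load}
\sum_{j=1}^k|X^j_i|\leq(i+1)c.
\end{equation}
The index $j$ is \emph{alive} at stage $i$ if $|X^j_i|\leq L$. An index that is alive at some stage is alive at all earlier stages. Put $D^j_{-1}=\emptyset$ and
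\[
D^j_i=\begin{cases}X^j_i&\text{if $j$ is alive at stage $i$,}\\ D^j_{i-1}&\text{otherwise.}\end{cases}
\]
Thus $D^j_{i-1}\subseteq D^j_i$ and $|D^j_i|\leq L$. Each color of $D^j_i$ will be blocked at $x^j_i$ by a neighbor reserved for that color.

\begin{claim}\label{claim:construction}
For $i=0,\dots,r-1$, one can choose pairwise adjacent $i$-views $x^1_i,\dots,x^k_i$, and $i$-views $z^j_i(\gamma)$ for $j\in[k]$ and $\gamma\in D^j_i$, with the following properties.
\begin{itemize}
\item[(i)] The view $z^j_i(\gamma)$ is adjacent to $x^j_i$ and blocks $\gamma$ at $x^j_i$.
\item[(ii)] Let $N^j_i$ be the multiset consisting of $b$ copies of $x^l_i$ for each $l\neq j$, and of one copy of $z^j_i(\gamma)$ for each $\gamma\in D^j_i$. Then $N^j_i$ fits $x^j_i$.
\end{itemize}
\end{claim}

\begin{proof}
At every stage we have $|N^j_i|\leq b(k-1)+L=\Delta$, so the size condition in (ii) is automatic.

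At stage 0, let $x^1_0,\dots,x^k_0$ be distinct good labels. For $\gamma\in D^j_0$, let $z^j_0(\gamma)$ be a label that blocks $\gamma$ at $x^j_0$. Then (i) and (ii) hold.

Suppose that stage $i$ is complete and that $i+1\leq r-1$. Define
\[
x^j_{i+1}=\big(x^j_i,\cut{N^j_i}\big).
\]
By (ii) and Lemma \ref{lem:views}(b), this is an $(i+1)$-view, and
\begin{equation}\label{eq:extend}
x^j_{i+1}\in E(x^j_i,y)\qquad\text{for every }y\in N^j_i.
\end{equation}
For $l\neq j$, we have $x^l_i\in N^j_i$ and $x^j_i\in N^l_i$. So by \eqref{eq:extend} and Lemma \ref{lem:views}(a), the views $x^1_{i+1},\dots,x^k_{i+1}$ are pairwise adjacent. They determine the sets $X^j_{i+1}$ and $D^j_{i+1}$.

Fix $j$ and $\gamma\in D^j_{i+1}$. We first select a view $y_\gamma\in N^j_i$ that blocks $\gamma$ at $x^j_i$. If $\gamma\in D^j_i$, we take $y_\gamma=z^j_i(\gamma)$. Otherwise $D^j_{i+1}\neq D^j_i$, so $j$ is alive at stage $i+1$, and hence at stage $i$. Then $\gamma\notin D^j_i=X^j_i$, so $j$ was not exposed to $\gamma$ at stage $i$. In this case we take for $y_\gamma$ a view $x^l_i$, with $l\neq j$, that blocks $\gamma$ at $x^j_i$.

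In both cases $x^j_{i+1}\in E(x^j_i,y_\gamma)$, by \eqref{eq:extend}. The definition of blocking now provides a view in $E(y_\gamma,x^j_i)$ that is adjacent to $x^j_{i+1}$ and blocks $\gamma$ at $x^j_{i+1}$. We let $z^j_{i+1}(\gamma)$ be this view. Then (i) holds, and $z^j_{i+1}(\gamma)|_i=y_\gamma$.

It remains to check (ii). Every member of $N^j_{i+1}$ is adjacent to $x^j_{i+1}$. The multiset $N^j_{i+1}|_i$ consists of $N^j_i$ together with one additional copy of $y_\gamma$ for each $\gamma\in D^j_{i+1}\setminus D^j_i$. Each of these additional views is some $x^l_i$ with $l\neq j$, and so it already occurs at least $b$ times in $N^j_i$. Therefore
\[
\cut{N^j_{i+1}|_i}=\cut{N^j_i},
\]
and $N^j_{i+1}$ fits $x^j_{i+1}$.
\end{proof}

By \eqref{eq:load} and \eqref{eq:contra}, we have $\sum_j|X^j_{r-1}|\leq rc<k(L+1)$. Hence some index $j$ is alive at stage $r-1$. Write $x=x^j_{r-1}$ and $N=N^j_{r-1}$. By Claim \ref{claim:construction}(ii) and Lemma \ref{lem:views}(b), the pair $x'=(x,\cut{N})$ is an $r$-view. Let $\gamma=f(x')$.

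Some $y\in N$ blocks $\gamma$ at $x$. Indeed, if $\gamma\in D^j_{r-1}$, then $z^j_{r-1}(\gamma)$ does. If not, then $\gamma\notin X^j_{r-1}$ because $j$ is alive, and so one of the views $x^l_{r-1}$ with $l\neq j$ does. Since $x'\in E(x,y)$, some $r$-view blocks $\gamma$ at $x'$. This means that $f(x')\neq\gamma$, a contradiction. \qed

\section{Concluding remarks}

For small reductions of the palette, Lemma \ref{lem:key} is exact. If $k\geq1$ and $bk(k-1)\leq\Delta$, it shows that more than $k-1$ rounds are needed to pass from $\Delta+1+k$ to $\Delta+1$ colors. With Lemma \ref{lem:blocks}, this gives
\[
T_b(\Delta+1+k,\Delta+1,\Delta)=k,
\]
so removing one color per round is optimal in this range.

Theorem \ref{thm:count} gives a lower bound polynomial in $\Delta$ whenever $b\leq\Delta^{1-\varepsilon}$ for a fixed $\varepsilon>0$. It gives nothing for $b$ of order $\Delta$, and we claim no new lower bound for the LOCAL model itself. We do not know whether $\Delta/b$ remains the right order for $b$ much larger than $\sqrt{\Delta}$.

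\end{document}
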